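\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf A harmonic crystal with momentum conserving collisions between two heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an unpinned harmonic crystal of side $N$ in $d$ dimensions. Neighboring atoms exchange their momenta at random times, and two opposite faces are coupled to heat baths at temperatures $T_+>T_-$. We prove that the conductivity measured in the steady state grows like $\sqrt N$ for $d=1$, grows like $\log N$ for $d=2$, and converges to its Green--Kubo value for $d\geq3$. The constants and the temperature profiles are explicit. We also prove that the steady state is asymptotically Gaussian in the Gabetta--Toscani--Wennberg distance, which implies local thermal equilibrium. Both results come from a comparison with a crystal in which every collision is replaced by a thermostat.
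\end{abstract}

\section{Introduction}

In \cite{BBO1,BBO2} Basile, Bernardin and Olla proposed a model for heat conduction in a solid. Their atoms are coupled by harmonic springs, and neighbors also undergo random collisions that conserve energy and momentum. The collisions stand in for anharmonic forces. Without them, the heat flux does not decrease with the length of the sample \cite{RLL}.

The model addresses a basic prediction of transport theory. When momentum is conserved, Fourier's law should hold in three dimensions, while in one and two dimensions the conductivity should diverge with the size of the sample, see \cite{BLR,LLP}. It is shown in \cite{BBO2} that the equilibrium current correlation decays like $t^{-d/2}$, so that the Green--Kubo integral is finite exactly when $d\geq3$. For the infinite chain, Jara, Komorowski and Olla \cite{JKO} derived a fractional heat equation. A survey is given in \cite{BBJKO}.

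The prediction itself concerns the steady state of a finite sample between two heat baths, and here less is known. If the noise destroys momentum, Fourier's law for the harmonic chain is proved in \cite{BO1,BO2}. For the chain with momentum exchange and fixed ends, Lepri, Mej\'ia-Monasterio and Politi \cite{LMP} computed the flux and the temperature profile by a formal continuum approximation, see also \cite{KBSKD}. The closest rigorous work we know is that of Komorowski and Olla \cite{KO}. They derive the time dependent fractional equation, with its boundary conditions, for the mean energy of a finite chain with free ends. To our knowledge, the asymptotics of the steady flux and local equilibrium in the steady state have remained open in every dimension.

Our approach comes from work on the Kac model. Bonetto, Loss and Powell \cite{BLP}, extending \cite{BLTV}, show that collisions with the particles of a large reservoir can be replaced by thermostats. They compare the two evolutions by Duhamel's formula in the Gabetta--Toscani--Wennberg (GTW) distance \cite{GTW}, which collisions do not increase. The error is an ``interlaced sum'' with one term for each collision partner, and the main task is to bound it uniformly in the number of terms.

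We use this idea inside the crystal, with one thermostat for each bond, to answer two questions. The first is the size of the flux. If the temperatures of the thermostats are chosen self-consistently, the replacement does not change the second moments, and the flux is the conductance of a resistor network with long range connections. We compute this conductance asymptotically for all $d$. For $d=1$ this proves the formulas of \cite{LMP}. Self-consistent reservoirs go back to \cite{BRV,BLL}, their network description appears in \cite{DR}, and the corresponding identity of second moments for velocity flips was noticed in \cite{DVL}.

The second question is the form of the steady state. As in \cite{BO2}, it is a mixture of Gaussians, so second moments do not exclude a random local temperature. We exclude this by showing that the interlaced sum tends to zero. The inequality of \cite{BLP} cannot be applied as it stands. Our comparison state is not a product, and the error has to be integrated over all times. We prove a substitute, based on the dispersion of the harmonic waves.

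Section \ref{sec:model} defines the model and states the theorems. Section \ref{sec:ineq} presents the key inequalities and Section \ref{sec:out} discusses what is left open. The inequalities are proved in Section \ref{sec:lem} and the theorems in Section \ref{sec:thm}. Two appendices collect the facts about the linear evolutions that these proofs use.

\section{Model and Results}\label{sec:model}

The atoms are labeled by $\Lambda=\{1,\dots,N\}\times(\Z/N\Z)^{d-1}$, with $N\geq3$. Atom $\bx$ has displacement $q_\bx\in\R$ and momentum $p_\bx\in\R$. On the two walls $\bx_1=0$ and $\bx_1=N+1$ we set $q=p=0$. Let $\cB$ be the set of nearest neighbor bonds with at least one end in $\Lambda$, each oriented in the positive direction. Those touching the first wall form $\cB_+$, those touching the second form $\cB_-$, and the others form $\cB_0$. We put $\cB_\partial=\cB_+\cup\cB_-$.

Write $(\nabla q)_b$ for the increment of $q$ along $b$. The state of the crystal is
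\[
z=(r,p)\in\cX:=\operatorname{Ran}\nabla\oplus\R^\Lambda\subset\R^\cB\oplus\R^\Lambda,\qquad r=\nabla q .
\]
Its energy is $|z|^2/2$, and the harmonic motion is $\dot z=Az$ with $A(r,p)=(\nabla p,-\nabla^\top r)$. Let $e_b\in\cX$ be defined by $e_b\cdot z=(\nabla p)_b$. For $b\in\cB_0$ we have $|e_b|^2=2$, and the reflection
\[
R_bz=z-(e_b\cdot z)e_b
\]
exchanges the momenta at the two ends of $b$. This is our collision. A thermostat at temperature $T$ on the bond $b$ has generator
\[
B_b^T=T(e_b\cdot\partial_z)^2-(e_b\cdot z)(e_b\cdot\partial_z).
\]
For $b\in\cB_\partial$ this is the usual Langevin bath acting on the atom next to the wall. Fix $\gamma,\mu>0$ and $T_+>T_->0$, and put $\Delta T=T_+-T_-$. The evolution of observables is generated by
\begin{equation}\label{eq:L}
\cL f=Az\cdot\partial_zf+\gamma\sum_{b\in\cB_0}\bigl(f(R_bz)-f(z)\bigr)+\mu\sum_\pm\sum_{b\in\cB_\pm}B_b^{T_\pm}f .
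\end{equation}

There is a unique steady state $F_N$, see Appendix \ref{app:basic}. We denote its expectation by $\langle\cdot\rangle$. The heat flux and the conductivity are
\[
J_N=\mu\sum_{\bx:\,\bx_1=1}\bigl(T_+-\langle p_\bx^2\rangle\bigr),\qquad \kappa_N=\frac{J_N}{N^{d-1}}\,\frac N{\Delta T}.
\]
The temperature of a bond is $\theta_b=\frac12\langle(e_b\cdot z)^2\rangle$ for $b\in\cB_0$, and $\theta_b=T_\pm$ for $b\in\cB_\pm$. Let $x_b$ be the first coordinate of the midpoint of $b$, and let $u_b=(x_b-\frac12)/N\in[0,1]$. Finally, $\omega(k)^2=4\sum_i\sin^2(k_i/2)$ is the dispersion relation.

\begin{theorem}\label{thm:flux}
For all $\gamma,\mu>0$, as $N\to\infty$,
\begin{align*}
\frac{\kappa_N}{\sqrt N}&\to\frac{\pi^{3/2}}{8(\sqrt8-1)\zeta(3/2)\sqrt\gamma}&&\text{if }d=1,\\
\frac{\kappa_N}{\log N}&\to\frac1{8\pi\gamma}&&\text{if }d=2,\\
\kappa_N&\to\kappa:=\frac\gamma2+\frac1\gamma\int_{[-\pi,\pi]^d}\frac{\sin^2k_1}{\omega(k)^4}\frac{dk}{(2\pi)^d}&&\text{if }d\geq3.
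\end{align*}
Moreover $\max_b|\theta_b-\Theta(u_b)|\to0$. For $d\geq2$ the profile is $\Theta(u)=T_+-u\,\Delta T$, while for $d=1$
\begin{equation}\label{eq:profile}
\Theta(u)=\frac{T_++T_-}2+\frac{\Delta T}{2Z}\sum_{m\ \mathrm{odd}}\frac{\cos\pi mu}{m^{3/2}},\qquad Z=\sum_{m\ \mathrm{odd}}\frac1{m^{3/2}} .
\end{equation}
\end{theorem}

We compare \eqref{eq:L} with the evolution in which the collisions on each bond are replaced by a thermostat at the temperature of that bond. With $\gamma_b=\gamma$ on $\cB_0$ and $\gamma_b=\mu$ on $\cB_\partial$, its generator is
\[
\widetilde\cL=Az\cdot\partial_z+\sum_{b\in\cB}\gamma_bB_b^{\theta_b}.
\]
Its steady state $\widetilde F_N$ is a centered Gaussian. For centered probability measures on $\cX$, the GTW distance is
\[
d_2(F,G)=\sup_{\xi\neq0}\frac{|\widehat F(\xi)-\widehat G(\xi)|}{|\xi|^2},\qquad\widehat F(\xi)=\int e^{i\xi\cdot z}F(dz).
\]
The supremum includes test vectors that involve all the atoms.

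\begin{theorem}\label{thm:gtw}
For every $d\geq1$, the measures $F_N$ and $\widetilde F_N$ have the same covariance, and
\[
\lim_{N\to\infty}d_2(F_N,\widetilde F_N)=0 .
\]
\end{theorem}

By the Gibbs state on $\Z^d$ at temperature $T$ we mean the centered Gaussian field $(r,p)$ with covariance $T\Pi$. Here $\Pi$ is the identity on the momenta, and on the bond variables it is the orthogonal projection onto the $\ell^2$ closure of the finitely supported gradients.

\begin{corollary}\label{cor:lte}
Let $\bx^N\in\Lambda$ satisfy $\bx^N_1/N\to u\in(0,1)$. Seen from $\bx^N$, the finite dimensional distributions of $F_N$, and their covariances, converge to those of the Gibbs state at temperature $\Theta(u)$.
\end{corollary}

\begin{remark}
The letters $C,c$ denote positive constants that depend only on $d,\gamma,\mu,T_\pm$, unless a subscript says otherwise.
\end{remark}

\begin{remark}
Theorem \ref{thm:flux} also covers vector valued displacements. Let a collision preserve the total momentum of the pair and apply a random orthogonal matrix $O$ to the relative momentum, with $\E O=\beta\,\Id$ and $\beta<1$. On covariances of the form $S\otimes\Id$, this acts as an exchange at rate $\gamma(1-\beta)/2$. Hence the theorem applies to each component. The collision rule of \cite{BLP} has $\beta=1/3$.
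\end{remark}

\section{A new inequality}\label{sec:ineq}

Under both evolutions the mean of $z$ solves the damped wave equation $\dot z=Kz$. We set
\[
K=A-\sum_{b\in\cB}\gamma_be_be_b^\top,\qquad g_t(b,b')=e_b\cdot e^{tK}e_{b'},\qquad W_{bb'}=2\gamma_b\gamma_{b'}\int_0^\infty g_t(b,b')^2dt .
\]
The $W_{bb'}$ are the conductances of a network whose nodes are the bonds. Its energy per unit cross section is
\[
\cE(\phi)=\frac1{2N^{d-1}}\sum_{b,b'}W_{bb'}(\phi_b-\phi_{b'})^2 .
\]
We call $\phi$ a \emph{profile} if $\phi_b=\phi(x_b)$ depends only on $x_b$. In Appendix \ref{app:basic} we show that $\theta$ is a profile and that
\begin{equation}\label{eq:dirichlet}
\frac{(\Delta T)^2}N\kappa_N=\cE(\theta)=\min\{\cE(\phi):\ \phi=T_\pm\text{ on }\cB_\pm\}.
\end{equation}

The natural scales are
\[
h(\ell)=\int_0^\ell(1+t)^{-d/2}dt,\qquad t_N=\frac{N^2}{h(N)} .
\]
Here $h(N)$ is the order of the conductivity and $t_N$ is the time that energy needs to cross the crystal. Our first inequality bounds the resistance between two layers, all the way up to the walls.

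\begin{lemma}\label{lem:res}
If $\phi$ is a profile, $1\leq\ell\leq N$ and $|x-x'|\leq\ell$, then
\[
|\phi(x)-\phi(x')|^2\leq C\frac\ell{h(\ell)}\,\cE(\phi).
\]
\end{lemma}

In Fourier variables, \eqref{eq:L} is described by a random wave $\xi_t\in\cX$ with $\xi_0=\xi$. It jumps to $R_b\xi_t$ at rate $\gamma$ for each $b\in\cB_0$. Between jumps,
\[
\dot\xi_t=K_\partial^\top\xi_t,\qquad K_\partial=A-\mu\sum_{b\in\cB_\partial}e_be_b^\top .
\]
We write $\xi_t=V(t,s)\xi_s$. The $V(t,s)$ are contractions, they are independent over disjoint time intervals, and $\E V(t,s)=e^{(t-s)K^\top}$. The next lemma says that the wave favors no layer, and that it rarely has a sizable part of its energy on one bond.

\begin{lemma}\label{lem:wave}
There is a sequence $\epsilon_N\to0$ such that, for $|\xi|=1$ and every profile $\Gamma\geq0$,
\begin{align}
\E\int_0^\infty\sum_{b\in\cB_0}\Gamma_b(e_b\cdot\xi_t)^2dt&\leq C\frac{t_N}{N^d}\sum_b\Gamma_b,\label{eq:green}\\
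\E\int_0^\infty\max_{b\in\cB_0}(e_b\cdot\xi_t)^2dt&\leq\epsilon_Nt_N .\label{eq:spike}
\end{align}
\end{lemma}

Given vectors $\rho_b\in\cX$, our counterpart of the interlaced sum of \cite{BLP} is
\[
\cD_N(\rho)=\sup_{|\xi|=1}\E\int_0^\infty\sum_{b\in\cB_0}(e_b\cdot\xi_t)^2(\rho_b\cdot\xi_t)^2dt .
\]
It involves fourth moments of the wave. We estimate it by a quantity that involves only second moments,
\[
\cD_N'(\rho)=\sup_{|\xi|=1}\E\int_0^\infty\sum_{b\in\cB_0}(\rho_b\cdot\xi_t)^2dt .
\]
In our application the obvious bound $\cD_N\leq2\cD_N'$ is of order one. The following inequality improves it.

\begin{lemma}\label{lem:inter}
Suppose that $t_N|\rho_b|^2\leq\alpha+\Gamma_b$ for all $b\in\cB_0$, where $\alpha\geq0$ and $\Gamma\geq0$ is a profile. Then
\[
\cD_N(\rho)\leq C\sqrt{\epsilon_N\,\alpha\,\cD_N'(\rho)}+\frac C{N^d}\sum_b\Gamma_b .
\]
\end{lemma}

\section{Outlook}\label{sec:out}

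Theorem \ref{thm:gtw} gives no rate. The sequence $\epsilon_N$ comes from the mean ergodic theorem, and for $d=1$ we also use a compactness argument. A rate would be a first step toward the long range correlations of the energy in the steady state, which we do not study.

We treat only fixed walls. These reflect long waves completely, which explains why $\mu$ is absent from Theorem \ref{thm:flux}. With free ends the baths absorb part of each long wave \cite{KO}, and for $d=1$ the constant and the profile should then depend on $\mu$.

Finally, we use throughout that the motion is linear once the collision times are given. Our results say nothing about anharmonic forces.

\section{Proof of the key Lemmas}\label{sec:lem}

We use the following notation from Appendix \ref{app:kernel}. The kernel $g_t^\infty$ is the analogue of $g_t$ on $\Z^d$, and $M_j(t)$ are its moments \eqref{eq:Mj}. The constant $v$ is the propagation speed of Lemma \ref{lem:local}. A bond is \emph{$\ell$-interior} if $2\ell\leq x_b\leq N+1-2\ell$.

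\subsection{Proof of Lemma \ref{lem:res}}

We first prove a Poincar\'e inequality on intervals away from the walls. We then reach an arbitrary layer through a chain of such intervals.

Two distinct bonds with a common atom have $g_0(b,b')=\pm1$. Since $\|K\|\leq C$, they satisfy $W_{bb'}\geq c$. Thus, if $x^+$ is the value of $x_b$ that follows $x$,
\begin{equation}\label{eq:nn}
\sum_x(\phi(x^+)-\phi(x))^2\leq C\cE(\phi).
\end{equation}
This proves the lemma for bounded $\ell$.

For $x,y\in\frac12\Z$ put
\[
w_\ell(x,y)=\gamma^2\int_0^{\ell/v}\sum g_t^\infty(b,b')^2dt .
\]
The sum runs over the pairs at distance at most $\ell$ with $x_b=x$ and $x_{b'}=x+y$, counted modulo transverse translations. This function has period one in $x$. Symmetry of $g^\infty_t$ and reflection give $w_\ell(x,y)=w_\ell(x+y,-y)=w_\ell(-x,-y)$. In particular $w_\ell(x,y)$ does not depend on $x$ when $y\notin\Z$. The function $\bar w_\ell(y)=w_\ell(0,y)+w_\ell(\frac12,y)$ is even, and Lemmas \ref{lem:local} and \ref{lem:moments} give
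\begin{equation}\label{eq:wbar}
\sum_y\bar w_\ell(y)\leq C,\qquad\sum_yy^2\bar w_\ell(y)=\int_0^{\ell/v}M_1(t)\,dt+O(e^{-\ell/2}).
\end{equation}
The last quantity is at least $c\,h(\ell)$ once $\ell$ exceeds a constant $\ell_0$.

For $1\leq\ell\leq N/5$ we have
\begin{equation}\label{eq:bulk}
\sum_{2\ell\leq x\leq N+1-2\ell}\ \sum_yw_\ell(x,y)(\phi(x+y)-\phi(x))^2\leq(1+Ce^{-\ell/2})\,\cE(\phi).
\end{equation}
Indeed, with $g_t$ in place of $g_t^\infty$ the left side is a part of $\cE(\phi)$. By Lemma \ref{lem:local} the squares of the two kernels differ by at most $Ce^{-\ell}$. By \eqref{eq:nn}, the resulting error is at most a power of $\ell$ times $Ce^{-\ell}\cE(\phi)$.

Let $0\leq x_0\leq2N/3$, $1\leq\ell\leq N/40$ and $I=I(x_0,\ell)=[x_0+3\ell,x_0+9\ell]$. For $y\geq0$ define
\[
D(y)^2=\sum_{x,\,x+y\in I}(\phi(x+y)-\phi(x))^2 ,
\]
where $x$ and $x+y$ run over the values of $x_b$. The function $D$ is subadditive. For $d\geq2$, a shift of $x$ by $\frac12$ changes the $\ell^2$ norm of these increments by at most $C\cE(\phi)^{1/2}$, by \eqref{eq:nn}. So each coset of $\Z$ controls the other. Hence \eqref{eq:wbar} and \eqref{eq:bulk} give, for every $d$ and for $\ell_0\leq\ell'\leq\ell$,
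\[
\sum_{y>0}\bar w_{\ell'}(y)D(y)^2\leq C\cE(\phi).
\]
By \eqref{eq:wbar} there is therefore some $0<y\leq\ell'$ with $D(y)^2\leq Cy^2\cE(\phi)/h(\ell')$.

Given $6\ell_0\leq y_0\leq6\ell$, take $\ell'=y_0/6$ and write $y_0=my+y_1$, with $m$ an integer and $0\leq y_1<y$. Subadditivity yields
\[
D(y_0)\leq Cy_0\sqrt{\cE(\phi)/h(y_0)}+D(y_1),\qquad y_1\leq y_0/6 .
\]
We iterate until the remainder is below $6\ell_0$, where \eqref{eq:nn} applies. The terms decrease geometrically, so $D(y_0)^2\leq C\ell^2\cE(\phi)/h(\ell)$ for all $y_0\leq6\ell$. Summing over $y_0$ and dividing by $\ell^2$, we find that the variance of $\phi$ under the uniform distribution on $I$ is at most $C\ell\,\cE(\phi)/h(\ell)$.

The intervals $I(x_0,2^j)$ and $I(x_0,2^{j+1})$ overlap in a fixed fraction of their lengths. The means of $\phi$ over them therefore differ by at most $C(2^j\cE(\phi)/h(2^j))^{1/2}$. Summing over scales, and using \eqref{eq:nn} at the first one, we get the same bound for the difference between $\phi(x_0)$ and the mean over $I(x_0,2^j)$.

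If $|x-x'|\leq\ell\leq2^j<2\ell$, then $I(x,2^j)$ and $I(x',2^j)$ also overlap in a fixed fraction. This proves the lemma for $\ell\leq N/80$ and $x,x'\leq2N/3$. Reflection and the triangle inequality give the other cases. \qed

\subsection{Proof of Lemmas \ref{lem:wave} and \ref{lem:inter}}

We begin with \eqref{eq:green}. Let $\bar\xi_t=\E\xi_t=e^{tK^\top}\xi$ and $S=\E\int_0^\infty\xi_t\xi_t^\top dt$, which is finite by Lemma \ref{lem:steady}. Put $\nu_b=\gamma\,e_b\cdot Se_b$ on $\cB_0$ and $\nu_b=0$ on $\cB_\partial$. Integrating the equation for the second moments gives $K^\top S+SK+\sum_b\nu_be_be_b^\top=-\xi\xi^\top$. Therefore
\begin{equation}\label{eq:S}
S=\int_0^\infty e^{tK^\top}\Bigl(\xi\xi^\top+\sum_b\nu_be_be_b^\top\Bigr)e^{tK}dt .
\end{equation}
For $b\in\cB_0$ we have $\sum_{b'}W_{bb'}=2\gamma$, see \eqref{eq:rows}. So \eqref{eq:S} implies
\[
\sum_{b'}W_{bb'}(\nu_b-\nu_{b'})=\gamma\sigma_b,\qquad\sigma_b=2\gamma\int_0^\infty(e_b\cdot\bar\xi_t)^2dt,\qquad\sum_{b\in\cB_0}\sigma_b\leq1 .
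\]
Average this over the transverse translations and the permutations of the transverse axes, which preserve $W$. The average $\bar\nu$ of $\nu$ is a profile that vanishes on $\cB_\partial$. Multiplying by $\bar\nu_b$ and summing gives $N^{d-1}\cE(\bar\nu)\leq\gamma\max\bar\nu$. Lemma \ref{lem:res} gives $(\max\bar\nu)^2\leq CN\cE(\bar\nu)/h(N)$. Hence $\max\bar\nu\leq Ct_NN^{-d}$, which proves \eqref{eq:green}.

Taking the trace in \eqref{eq:S} and using Lemma \ref{lem:damp}, we also obtain
\begin{equation}\label{eq:life}
\int_0^\infty\E|\xi_t-\bar\xi_t|^2dt=\sum_b\nu_b\int_0^\infty|e^{tK^\top}e_b|^2dt\leq Ct_N .
\end{equation}

For \eqref{eq:spike} we first treat a wave that starts on one bond, and then deduce the general case.

\begin{claim}\label{cl:one}
Let $P_b(t)=\E\sum_{b'}(e_{b'}\cdot V(t,0)e_b)^4$. For every $\delta>0$ there are $\tau,\ell\geq1$ such that $\int_0^\tau P_b(t)\,dt\leq\delta\tau$ whenever $N\geq5\ell$ and $b$ is $\ell$-interior.
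\end{claim}

\begin{proof}
On tensors of order four over $\R^\cB\oplus\R^\Lambda$ consider
\[
K_4=\sum_{i=1}^4(K_\partial^\top)^{(i)}+\gamma\sum_{b\in\cB_0}(R_b^{\otimes4}-\Id),
\]
where the superscript $(i)$ indicates the factor acted on. Then
\[
P_b(t)=\sum_{j\geq0}\frac{t^j}{j!}\sum_{b'}e_{b'}^{\otimes4}\cdot K_4^je_b^{\otimes4}.
\]
Only boundedly many exchanges move a given basis tensor. So the absolute row and column sums of $K_4$ are bounded uniformly in $N$, and the inner sum is at most $C^{j+1}$ in modulus. For $j\leq\ell-2$ it has the same value as on $\Z^d$. As $\ell\to\infty$, therefore, $P_b$ converges uniformly on $[0,\tau]$ to the function $P_b^\infty$ given by the same series on $\Z^d$. It remains to show that the time average of $P_b^\infty$ tends to zero.

On finitely supported tensors over $\Z^d$ consider the form $(X,Y)=\sum_{a\in\Z^d}X\cdot Y^a$, where $Y^a$ is the translate of $Y$ by $a$. The associated Hilbert space is the $\ell^2$ space of translation classes of quadruples of indices. On it $K_4=A_4+S_4$, where the harmonic part $A_4$ is bounded and antisymmetric, and the collision part $S_4$ is bounded and symmetric. Also $S_4\leq0$, because $(X,S_4X)$ is the limit, per unit volume, of the nonpositive form of $S_4$ evaluated on sums of translates of $X$. If $b_1,\dots,b_d$ are the bonds leaving the origin, then
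\[
P_b^\infty(t)=\sum_{i=1}^d\bigl(e_{b_i}^{\otimes4},e^{tK_4}e_b^{\otimes4}\bigr).
\]
By the mean ergodic theorem, the time averages of the contractions $e^{tK_4}$ converge strongly to the orthogonal projection onto $\ker K_4$. If $K_4X=0$, then $(X,S_4X)=0$, so $S_4X=0$ and $A_4X=0$. It thus suffices to show that $e_b^{\otimes4}\perp\ker A_4$.

After Fourier transformation, $A_4$ is multiplication by an anti-Hermitian matrix that depends on $k^1,k^2,k^3\in[-\pi,\pi]^d$. The vector $e_b$ has only a momentum component. Hence $e_b^{\otimes4}$ lies in the span of the eigenvectors with eigenvalues
\[
i\bigl(\pm\omega(k^1)\pm\omega(k^2)\pm\omega(k^3)\pm\omega(k^1+k^2+k^3)\bigr).
\]
Each of these functions is real analytic outside a closed null set. If one vanished on a set of positive measure, it would vanish on an open set. Differentiating in $k^1$ and $k^2$, we would find that $\omega$ is affine on an open set, which is false. So these eigenvalues are nonzero almost everywhere, and the orthogonality follows.
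\end{proof}

Write $\|\eta\|_\ell$ for the maximum of $|e_b\cdot\eta|$ over the $\ell$-interior bonds.

\begin{claim}\label{cl:two}
For every $\delta>0$ there are $\tau,\ell\geq1$ such that, for $N\geq5\ell$ and all $\eta\in\cX$,
\[
\E\int_0^\tau\|V(t,0)\eta\|_\ell^2\,dt\leq\delta\tau|\eta|^2 .
\]
\end{claim}

\begin{proof}
We use a $TT^*$ argument. Let $|\eta|=1$. With a fixed rule for ties, choose $f(t)=\pm e_{b(t)}$, with $b(t)$ an $\ell$-interior bond, so that $f(t)\cdot V(t,0)\eta=\|V(t,0)\eta\|_\ell$. Put $Y(s)=\int_s^\tau V(t,s)^\top f(t)\,dt$. The norm of $Y$ does not change at the jumps, and between them $\frac d{ds}|Y|^2\geq-2f\cdot Y$. Since $Y(\tau)=0$,
\[
\Bigl(\int_0^\tau\|V(t,0)\eta\|_\ell\,dt\Bigr)^2=(\eta\cdot Y(0))^2\leq2\int_0^\tau\!\!\int_s^\tau f(t)\cdot V(t,s)f(s)\,dt\,ds .
\]
The integrand is at most $(\sum_{b'}(e_{b'}\cdot V(t,s)f(s))^4)^{1/4}$, and $f(s)$ is independent of the jumps after time $s$. With $\tau,\ell$ as in Claim \ref{cl:one}, Jensen's inequality bounds the expectation of the right side by $2\tau^2\delta^{1/4}$. Since $\|V(t,0)\eta\|_\ell\leq\sqrt2$, the claim follows with $2\delta^{1/8}$ in place of $\delta$.
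\end{proof}

For $s\leq t\leq s+\tau$ we now write
\[
\xi_t=V(t,s)(\xi_s-\bar\xi_s)+\bigl(V(t,s)\bar\xi_s-\bar\xi_t\bigr)+\bar\xi_t .
\]
Claim \ref{cl:two} applies to the first term, conditionally on $\xi_s$. The second term is centered, and its mean square is at most $|\bar\xi_s|^2-|\bar\xi_{s+\tau}|^2$. The third satisfies $\int_0^\infty\sum_b(e_b\cdot\bar\xi_t)^2dt\leq C$. Integrate over $t\in[s,s+\tau]$ and $s\geq0$, and divide by $\tau$. Using \eqref{eq:life}, and the trivial bound for $t\leq\tau$, we get
\[
\E\int_0^\infty\|\xi_t\|_\ell^2\,dt\leq C\delta t_N+C\tau .
\]
By \eqref{eq:green}, the bonds that are not $\ell$-interior add at most $C\ell t_N/N$. Dividing by $t_N$, letting $N\to\infty$ and then $\delta\to0$, we obtain \eqref{eq:spike}. \qed

\begin{proof}[Proof of Lemma \ref{lem:inter}]
Put $m_t=\max_{b\in\cB_0}(e_b\cdot\xi_t)^2$ and fix $\lambda>0$. When $m_t\leq\lambda$, the integrand in $\cD_N$ is at most $\lambda\sum_b(\rho_b\cdot\xi_t)^2$. When $m_t>\lambda$, we use $|\xi_t|\leq1$ and $\sum_b(e_b\cdot\xi_t)^2\leq4d$ to bound it by
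\[
\frac{4d\,\alpha\,m_t}{\lambda t_N}+\frac1{t_N}\sum_{b\in\cB_0}\Gamma_b(e_b\cdot\xi_t)^2 .
\]
Lemma \ref{lem:wave} then gives $\cD_N\leq\lambda\cD_N'+4d\alpha\epsilon_N/\lambda+CN^{-d}\sum_b\Gamma_b$. It remains to optimize over $\lambda$.
\end{proof}

\section{Proof of Theorems \ref{thm:flux} and \ref{thm:gtw}}\label{sec:thm}

We first evaluate the minimum in \eqref{eq:dirichlet}. This shows that $\theta$ is close in energy to a Lipschitz profile, which is what we need in order to apply Lemma \ref{lem:inter} in Duhamel's formula.

\subsection{The setting}

Call $f:[0,1]\to\R$ \emph{admissible} if it is Lipschitz, $f(0)=T_+$ and $f(1)=T_-$. Write $f_N(b)=f(u_b)$. Since $\theta$ is the minimizer,
\begin{equation}\label{eq:pyth}
\cE(f_N)=\cE(\theta)+\cE(f_N-\theta).
\end{equation}
Let $g_t^0$ be the kernel $g_t$ for $\mu=\gamma$. Define $\cE^0$ like $\cE$, with $g^0$ in place of $g$ and with the same weights $\gamma_b\gamma_{b'}$. By \eqref{eq:row} and \eqref{eq:pert2},
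\begin{equation}\label{eq:E0}
\cE^0(f_N)\leq C_f\frac{h(N)}N,\qquad\cE(f_N)=\cE^0(f_N)+o\Bigl(\frac{h(N)}N\Bigr).
\end{equation}
In particular $\cE(\theta)\leq Ch(N)/N$, and Lemma \ref{lem:res} gives
\begin{equation}\label{eq:equi}
|\theta(x)-\theta(x')|^2\leq C\frac{\ell\,h(N)}{N\,h(\ell)}\qquad\text{for }|x-x'|\leq\ell,\quad1\leq\ell\leq N .
\end{equation}

\subsection{Estimating $\kappa_N$}

\emph{The case $d\geq2$.} Put $\ell=N/\log^2N$ and $H_N=\int_0^{\ell/v}M_1(t)\,dt$. By Lemma \ref{lem:moments}, $H_N\sim(\log N)/(8\pi\gamma)$ for $d=2$, and $H_N\to\kappa$ for $d\geq3$.

For the upper bound we use the linear profile, for which
\[
\frac{N\cE^0(\Theta_N)}{(\Delta T)^2}=N^{-d}\int_0^\infty\sum_{b,b'}\gamma_b\gamma_{b'}g_t^0(b,b')^2(x_b-x_{b'})^2dt .
\]
The terms with $b$ an $\ell$-interior bond and $t\leq\ell/v$ give at most $H_N+o(1)$, by Lemma \ref{lem:local}. By Lemma \ref{lem:walls}, the other bonds, the times in $[\ell/v,N]$ and the times beyond $N$ together give at most
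\[
C\frac\ell Nh(N)+C\int_{\ell/v}^NM_1(t)\,dt+CN^{1-d/2}=o(h(N)).
\]
With \eqref{eq:E0} this shows that $N\cE(\Theta_N)\leq(1+o(1))H_N(\Delta T)^2$.

For the lower bound we apply \eqref{eq:bulk} to $\theta$. By \eqref{eq:equi}, $\theta=T_\pm+o(1)$ uniformly within distance $4\ell$ of the walls. For an integer $y$ with $|y|\leq\ell$, the increments $\theta(x)-\theta(x+y)$ over one coset of $\Z$ telescope to $y(\Delta T+o(1))$. There are at most $N$ of them, so their squares add up to at least $y^2(\Delta T+o(1))^2/N$.

For $y\notin\Z$ the weight does not depend on $x$, and we sum over $\frac12\Z$. Now at most $2N$ increments telescope to $2y(\Delta T+o(1))$, so their squares add up to at least $2y^2(\Delta T+o(1))^2/N$. By \eqref{eq:wbar},
\[
N\cE(\theta)\geq(1-o(1))(\Delta T)^2\sum_yy^2\bar w_\ell(y)=(1-o(1))H_N(\Delta T)^2 .
\]
Hence $\kappa_N\sim H_N$. Moreover $\cE(\Theta_N-\theta)=o(h(N)/N)$, by \eqref{eq:pyth}.

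\medskip
\noindent\emph{The case $d=1$.} Here the main contribution comes from times $t=sN$. Fix $s>0$ with $s\notin\Z$. By Lemma \ref{lem:moments},
\[
M_0(t)\sim c_1t^{-5/2},\quad c_1=\frac3{16\sqrt{\pi\gamma}},\qquad M_2(t)-2t^2M_1(t)+t^4M_0(t)=o(t^4M_0(t)).
\]
By Chebyshev's inequality, $g_t^\infty(b,\cdot)$ is thus the sum of two mirror image packets, supported where $x_{b'}-x_b=\pm t+o(N)$, and of a remainder of squared norm $o(M_0(t))$.

The kernel $g_t^0(b,\cdot)$ is obtained by folding $g^\infty_t(b,\cdot)$ into the crystal, as in the proof of Lemma \ref{lem:walls}. That proof shows that the remainder stays negligible. Suppose that $u_b\to u$, and that none of $u$, $u+s$, $u-s$ is an integer. Then the two packets are folded injectively onto disjoint sets away from the walls.

Let $\phi^N$ be profiles with $\max_b|\phi_b^N-f(u_b)|\to0$, where $f$ is continuous. Extend $f$ to an even function of period two. We have shown that
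\[
N^{5/2}\sum_{b'}\gamma_b\gamma_{b'}g_{sN}^0(b,b')^2(\phi_b^N-\phi_{b'}^N)^2\to\frac{c_1}{2s^{5/2}}\sum_\pm(f(u\pm s)-f(u))^2 .
\]
By \eqref{eq:im1} the left side is uniformly bounded for $s\in[\delta,1/\delta]$, so we may integrate over $u$ and $s$. By \eqref{eq:pert1} we may then replace $g^0$ by $g$. If $f_m$ is the coefficient of $\cos\pi mu$ in the Fourier series of $f$, the result is
\begin{equation}\label{eq:window}
\sqrt N\int_{\delta N}^{N/\delta}\sum_{b,b'}\gamma_b\gamma_{b'}g_t(b,b')^2(\phi_b^N-\phi_{b'}^N)^2dt\to c_1\int_\delta^{1/\delta}\sum_{m\geq1}f_m^2\frac{1-\cos\pi ms}{s^{5/2}}\,ds .
\end{equation}
Since $\int_0^\infty s^{-5/2}(1-\cos s)\,ds=\frac23\sqrt{2\pi}$, the right side increases, as $\delta\to0$, to
\[
\cE_\infty(f)=\frac{\pi^{3/2}}{4\sqrt{2\gamma}}\sum_{m\geq1}m^{3/2}f_m^2 .
\]
When this is finite the Fourier series converges absolutely, and $f(0)-f(1)=\Delta T$ means $2\sum_{m\ \mathrm{odd}}f_m=\Delta T$. Under this constraint the Cauchy--Schwarz inequality gives
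\[
\cE_\infty(f)\geq\frac{\pi^{3/2}(\Delta T)^2}{16\sqrt{2\gamma}\,Z}=\cE_\infty(\Theta).
\]
By \eqref{eq:equi} and the Arzel\`a--Ascoli theorem, every subsequence of the profiles $\theta$ has a further subsequence that converges uniformly to a continuous function with boundary values $T_\pm$. So \eqref{eq:window} implies $\liminf\sqrt N\cE(\theta)\geq\cE_\infty(\Theta)$.

Conversely, let $f$ be admissible. By \eqref{eq:im1} and \eqref{eq:im2}, the times $t\leq\delta N$ and $t\geq N/\delta$ contribute at most $C_f\sqrt\delta+o(1)$ to $\sqrt N\cE^0(f_N)$. Together with \eqref{eq:E0} and \eqref{eq:window}, which also holds for $g^0$, this gives $\sqrt N\cE(f_N)\to\cE_\infty(f)$. Truncating both sums in \eqref{eq:profile} at the same index produces admissible functions that converge to $\Theta$ uniformly and in energy. Therefore $\sqrt N\cE(\theta)\to\cE_\infty(\Theta)$. Since $Z=(1-8^{-1/2})\zeta(3/2)$, this is the stated limit.

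\medskip
In view of \eqref{eq:pyth}, we have also proved the following in every dimension. For each $\varepsilon>0$ there is an admissible $f$ with
\begin{equation}\label{eq:approx}
\|f-\Theta\|_\infty\leq\varepsilon,\qquad\limsup_{N\to\infty}\frac N{h(N)}\cE(\theta-f_N)\leq\varepsilon .
\end{equation}
The profile $\theta-f_N$ vanishes on $\cB_\partial$, so Lemma \ref{lem:res} gives $\limsup\max_b|\theta_b-\Theta(u_b)|\leq\varepsilon+C\sqrt\varepsilon$. Theorem \ref{thm:flux} is proved. \qed

\subsection{Estimating $d_2(F_N,\widetilde F_N)$}

By Lemma \ref{lem:steady}, both measures have covariance $Q=Q[\theta]$, and $T_-\leq Q\leq T_+$. The Fourier transform of $\widetilde F_N$ is $G(\xi)=e^{-\xi\cdot Q\xi/2}$. Put
\[
\rho_b=(Q-\theta_b)e_b,\qquad s_b(\xi)=(e_b\cdot\xi)(\rho_b\cdot\xi).
\]
For $b\in\cB_0$ the definition of $\theta_b$ gives
\begin{equation}\label{eq:jump}
e_b\cdot\rho_b=0,\qquad R_bQR_b-Q=-(e_b\rho_b^\top+\rho_be_b^\top).
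\end{equation}
So a collision on $b$ multiplies $G$ by $e^{s_b}$. In Fourier variables the thermostat $B_b^{\theta_b}$ is $-\theta_b(e_b\cdot\xi)^2-(e_b\cdot\xi)(e_b\cdot\partial_\xi)$, and it maps $G$ to $s_bG$. Since $G$ is stationary for the thermostated evolution, Duhamel's formula for the evolution \eqref{eq:FK} gives
\[
\widehat F_N(\xi)-G(\xi)=\gamma\,\E\int_0^\infty e^{-X_t/2}G(\xi_t)\sum_{b\in\cB_0}\bigl(e^{s_b(\xi_t)}-1-s_b(\xi_t)\bigr)dt .
\]
We have $0\leq e^s-1-s\leq\frac12s^2\max(1,e^s)$. Both $G(\xi_t)$ and $G(R_b\xi_t)$ are at most $e^{-T_-|\xi_t|^2/2}$, and $X_t\geq T_-(|\xi|^2-|\xi_t|^2)$. By homogeneity,
\[
0\leq\widehat F_N(\xi)-G(\xi)\leq\frac\gamma2|\xi|^4e^{-T_-|\xi|^2/2}\,\cD_N(\rho).
\]
As in \cite{BLP}, the Gaussian factor absorbs the extra powers of $\xi$, and
\begin{equation}\label{eq:d2D}
d_2(F_N,\widetilde F_N)\leq\frac\gamma{T_-}\cD_N(\rho).
\end{equation}
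To apply Lemma \ref{lem:inter} we need two estimates.

\emph{The bound on $\cD_N'(\rho)$.} With $\cM$ as in \eqref{eq:M}, we have $\cM(Q)=-2\mu\sum_{\cB_\partial}\theta_be_be_b^\top$. Expanding the square and using \eqref{eq:jump},
\begin{align*}
\cM(Q^2)&=\cM(Q)Q+Q\cM(Q)+2\mu\sum_{\cB_\partial}Qe_be_b^\top Q+\gamma\sum_{\cB_0}(R_bQR_b-Q)^2\\
&=2\mu\sum_{\cB_\partial}\bigl(\rho_b\rho_b^\top-\theta_b^2e_be_b^\top\bigr)+\gamma\sum_{\cB_0}\bigl(2\rho_b\rho_b^\top+|\rho_b|^2e_be_b^\top\bigr).
\end{align*}
Now $\int_0^\infty\E\,\xi_t\cdot\cM(Q^2)\xi_t\,dt=-|Q\xi|^2\leq0$, while $2\mu\int_0^\infty\sum_{\cB_\partial}(e_b\cdot\xi_t)^2dt\leq|\xi|^2$. It follows that $2\gamma\cD_N'(\rho)\leq T_+^2$.

\emph{The bound on $|\rho_b|$.} Since $Q[1]=\Id$, we have $\rho_b=Q[\theta-\theta_b]e_b$. The Cauchy--Schwarz inequality in \eqref{eq:Q} gives
\[
|\rho_b|^2\leq2\sum_{b'}\gamma_{b'}(\theta_b-\theta_{b'})^2\int_0^\infty g_t(b,b')^2dt .
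\]
Take $f$ as in \eqref{eq:approx} and put $\psi=\theta-f_N$. In the term containing $f_N$, write $g=g^0+(g-g^0)$ and use \eqref{eq:row}. We obtain $t_N|\rho_b|^2\leq C_f+\Gamma_b$, where
\[
\Gamma_b=t_N\int_0^\infty\sum_{b'}\Bigl(Cg_t(b,b')^2(\psi_b-\psi_{b'})^2+C_f(g_t-g_t^0)(b,b')^2(u_b-u_{b'})^2\Bigr)dt .
\]
By symmetry $\Gamma$ is a profile. By \eqref{eq:approx} and \eqref{eq:pert2}, $\limsup N^{-d}\sum_b\Gamma_b\leq C\varepsilon$.

Lemma \ref{lem:inter} now yields $\limsup\cD_N(\rho)\leq C\varepsilon$. Since $\varepsilon$ is arbitrary, \eqref{eq:d2D} proves Theorem \ref{thm:gtw}. \qed

\begin{proof}[Proof of Corollary \ref{cor:lte}]
Let $\xi$ be a finitely supported vector on the bonds and sites of $\Z^d$, translated to $\bx^N$. Apply Theorem \ref{thm:gtw} to its projection onto $\cX$. It then suffices to show that $\langle(\xi\cdot z)^2\rangle\to\Theta(u)|\Pi\xi|^2$. Both quadratic forms are bounded by $T_+|\xi|^2$, so we may work on a dense subspace.

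Both forms are unchanged if we add to $\xi$ the circulation around a plaquette. The circulations and the vectors $K^\top\eta$, with $\eta$ finitely supported, span a dense subspace. Indeed, if $(r,p)\in\ell^2$ is orthogonal to all of them, then $\nabla p=0$, and $r$ has zero divergence and zero curl. By Fourier transformation, $(r,p)=0$.

So let $\xi=K^\top\eta$. Then $\xi\in\cX$ and $\Pi\xi=\xi$. By \eqref{eq:Q},
\[
\langle(\xi\cdot z)^2\rangle-\Theta(u)|\xi|^2=\sum_b(\theta_b-\Theta(u))\,2\gamma_b\int_0^\infty(e_b\cdot e^{tK^\top}\xi)^2dt .
\]
The times $t\geq\tau$ contribute at most $C|e^{\tau K^\top}K^\top\eta|^2\leq C|\eta|^2/\tau$, by Lemma \ref{lem:damp} and because $K^\top$ vanishes on $\cX^\perp$. For fixed $\tau$, the contribution of $t\leq\tau$ tends to zero by Lemma \ref{lem:local} and Theorem \ref{thm:flux}.
\end{proof}

\appendix

\section{Basic properties of the evolutions}\label{app:basic}

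Changing the sign of $r$ conjugates $K$ to $K^\top$ and fixes every $e_b$. So $g_t$ and $W$ are symmetric, and all bounds on $K$ also hold for $K^\top$. Both operators commute with the transverse translations. We call $k'\in(-\pi,\pi]^{d-1}$ the transverse wave number.

\begin{lemma}\label{lem:damp}
On $\cX$ we have $\|Ke^{tK}\|\leq C(1+t)^{-1/2}$ and $\int_0^\infty|e^{tK}e_b|^2dt\leq C$. On the subspace with wave number $k'$,
\[
\|e^{tK}\|\leq Ce^{-c(N^{-2}+|k'|^2)t},\qquad\|g_t\|\leq C(1+t)^{-1}e^{-c|k'|^2t}.
\]
\end{lemma}

\begin{proof}
Along $\dot z=Kz$ we have
\[
\frac d{dt}|z|^2\leq-c|\nabla p|^2,\qquad\frac d{dt}\,p\cdot\nabla^\top r\leq-\frac12|\nabla^\top r|^2+C|\nabla p|^2 .
\]
For a small constant $\varepsilon$, the form $|z|^2+\varepsilon\,p\cdot\nabla^\top r$ is therefore comparable to $|z|^2$, and its derivative is at most $-c|Az|^2$. On $\cX$ the operator $A^\top A$ has the spectrum of the Dirichlet Laplacian $\nabla^\top\nabla$. At wave number $k'$ this is at least $c(N^{-2}+|k'|^2)$, which gives the exponential bound.

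Since $|Kz|\leq C|Az|$, we also get $\int_0^\infty|Ke^{tK}z|^2dt\leq C|z|^2$. The integrand is decreasing, which gives the first bound.

Let $\iota$ map $r\in\R^\cB$ to the projection of $(r,0)$ onto $\cX$. Then $e_b=-K\iota\delta_b$ and $\nabla p=\iota^\top Kz$. The first identity bounds $\int|e^{tK}e_b|^2dt$. Together they give $g_t=-\iota^\top(Ke^{tK/3})^2e^{tK/3}\iota$, and hence the bound on $g_t$.
\end{proof}

Thermostats with temperatures $\phi_b$ produce the stationary covariance
\begin{equation}\label{eq:Q}
Q[\phi]=2\sum_b\gamma_b\phi_b\int_0^\infty e^{tK}e_be_b^\top e^{tK^\top}dt .
\end{equation}
It is the only solution of $KQ+QK^\top+2\sum_b\gamma_b\phi_be_be_b^\top=0$. In particular $Q[1]=\Id$, and so
\begin{equation}\label{eq:rows}
\sum_{b'}W_{bb'}=\gamma_b|e_b|^2,\qquad\gamma_b\bigl(\phi_b|e_b|^2-e_b\cdot Q[\phi]e_b\bigr)=\sum_{b'}W_{bb'}(\phi_b-\phi_{b'}).
\end{equation}

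Taking the Fourier transform in \eqref{eq:L}, we see that the law $F^t$ of the crystal at time $t$ satisfies
\begin{equation}\label{eq:FK}
\widehat{F^t}(\xi)=\E\bigl[e^{-X_t/2}\widehat{F^0}(\xi_t)\bigr],\qquad X_t=2\mu\sum_\pm T_\pm\sum_{b\in\cB_\pm}\int_0^t(e_b\cdot\xi_s)^2ds .
\end{equation}
Since $|\xi_t|\leq|\xi|$, this evolution does not increase $d_2$. Moreover $X_t$ lies between $T_-(|\xi|^2-|\xi_t|^2)$ and $T_+(|\xi|^2-|\xi_t|^2)$.

\begin{lemma}\label{lem:steady}
For fixed $N$, $\E|\xi_t|^2$ decays exponentially, and every initial law converges to the same steady state $F_N$. This state is centered and has covariance $Q[\theta]$. The function $\theta$ is a profile with values in $[T_-,T_+]$, and \eqref{eq:dirichlet} holds.
\end{lemma}

\begin{proof}
For symmetric $S$ put
\begin{equation}\label{eq:M}
\begin{aligned}
\cM(S)&=K_\partial S+SK_\partial^\top+\gamma\sum_{\cB_0}(R_bSR_b-S)\\
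&=KS+SK^\top+\gamma\sum_{\cB_0}(e_b\cdot Se_b)e_be_b^\top .
\end{aligned}
\end{equation}
Then $\E\,\xi_t\cdot S\xi_t=\xi\cdot e^{t\cM}(S)\xi$. The second moments of a steady state solve
\[
\cM(S)+2\mu\sum_\pm T_\pm\sum_{\cB_\pm}e_be_b^\top=0 .
\]
By the second line of \eqref{eq:M}, every solution equals $Q[\phi]$, where $\phi_b=\frac12e_b\cdot Se_b$ on $\cB_0$ and $\phi_b=T_\pm$ on $\cB_\pm$. By \eqref{eq:rows}, $\phi$ is harmonic on $\cB_0$ for the conductances $W$. The network is connected, because $W_{bb'}>0$ for bonds with a common atom. So $\phi$ is the unique minimizer of $\cE$ with these boundary values, and it obeys the maximum principle. By uniqueness and symmetry it is a profile.

The same argument with zero boundary values shows that $\cM(S)=0$ forces $S=0$. The matrices $e^{t\cM}(\Id)\geq0$ decrease to a solution of this equation, hence to zero. By the Markov property, the decay of $\E|\xi_t|^2$ is exponential.

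Now \eqref{eq:FK} converges to $\E e^{-X_\infty/2}$. This is the Fourier transform of a mixture of centered Gaussians with covariances at most $T_+$. So $F_N$ exists, is unique and has finite second moments, and $\phi=\theta$.

Finally, the sum of the second identity in \eqref{eq:rows} over $\cB_+$ is $J_N$. By antisymmetry, its sum over $\cB_-$ is $-J_N$. Multiplying that identity by $\theta_b$ and summing over all bonds gives $J_N\Delta T=N^{d-1}\cE(\theta)$.
\end{proof}

\section{Estimates on the kernel $g_t$}\label{app:kernel}

We mark with $0$ the objects for $\mu=\gamma$, and with $\infty$ the objects on $\Z^d$, where $\gamma_b=\gamma$ for all bonds. Distances between bonds are measured between their midpoints.

\begin{lemma}\label{lem:local}
There is a constant $v\geq1$ such that the following holds for $\ell\geq1$ and $t\leq\ell/v$. The part of $e^{tK}z$ at distance more than $\ell$ from the support of $z$ has norm at most $Ce^{-\ell}|z|$. The same is true for $K^0$ and $K^\infty$. If $\ell\leq N/5$, $b$ is $\ell$-interior and $b'$ is within distance $\ell$ of $b$, then $g_t(b,b')$ and $g_t^0(b,b')$ differ from $g_t^\infty(b,b')$ by at most $Ce^{-\ell}$.
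\end{lemma}

\begin{proof}
Each of the three operators has norm at most some constant $C_0\geq1$, and enlarges supports by at most one. So the terms of order $j\leq\ell-2$ in the exponential series do not contribute to the quantities in question. With $v=e^2C_0$, the others are controlled by
\[
\sum_{j>\ell-2}\frac{(C_0t)^j}{j!}\leq e^{-2(\ell-2)}e^{e^2C_0t}\leq Ce^{-\ell}.\qedhere
\]
\end{proof}

With $b_1,\dots,b_d$ the bonds leaving the origin, define
\begin{equation}\label{eq:Mj}
M_j(t)=\gamma^2\sum_{i=1}^d\sum_{b'}g_t^\infty(b_i,b')^2(x_{b_i}-x_{b'})^{2j}.
\end{equation}

\begin{lemma}\label{lem:moments}
For $j=0,1,2$ we have $M_j(t)\leq C(1+t)^{2j-2-d/2}$. As $t\to\infty$,
\[
M_1(t)\sim\frac{d+2}8(4\pi\gamma t)^{-d/2}.
\]
If $d=1$, then $t^2M_0(t)\sim M_1(t)\sim t^{-2}M_2(t)$. If $d\geq3$, then $\int_0^\infty M_1(t)\,dt=\kappa$.
\end{lemma}

\begin{proof}
Let $s_i=2\sin(k_i/2)$, so that $|s|=\omega$. For $a>0$ let $\varphi_t^a=\dot q(t)$, where $\ddot q+\gamma a\dot q+aq=0$, $q(0)=0$ and $\dot q(0)=1$. If each bond is placed at its midpoint, the symbol of $g_t^\infty$ is the matrix $\varphi_t^{\omega^2}ss^\top$. By Plancherel's formula,
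\begin{equation}\label{eq:planch}
M_j(t)=\gamma^2\int_{[-\pi,\pi]^d}\bigl\|\partial_{k_1}^j(\varphi_t^{\omega^2}ss^\top)\bigr\|_{HS}^2\frac{dk}{(2\pi)^d}.
\end{equation}
Outside a neighborhood of $k=0$ the integrand decays exponentially in $t$, uniformly in $k$. Near $k=0$,
\[
\varphi_t^{\omega^2}=e^{-\gamma\omega^2t/2}\Bigl(\cos\Omega t-\frac{\gamma\omega^2}{2\Omega}\sin\Omega t\Bigr),\qquad\Omega=\omega\sqrt{1-\gamma^2\omega^2/4}.
\]
A derivative of the phase produces a factor $t\,\partial_{k_1}\Omega$. Any other derivative costs $O(|k|^{-1}+|k|t)$. Since $ss^\top=O(|k|^2)$, we find for $j\leq2$ and $t\geq1$ that
\[
\partial_{k_1}^j(\varphi_t^{\omega^2}ss^\top)=(t\,\partial_{k_1}\Omega)^je^{-\gamma\omega^2t/2}\cos(\Omega t+j\pi/2)\,ss^\top+O\bigl(t^{j-3/2}e^{-c|k|^2t}\bigr).
\]
Put $k=y/\sqrt t$, so that $\Omega t=\sqrt t\,|y|+O(|y|^3/\sqrt t)$. By the Riemann--Lebesgue lemma, the squared cosine can be replaced by $\frac12$. Thus
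\[
M_j(t)\sim\frac{\gamma^2t^{2j}}2\int_{\R^d}\Bigl(\frac{k_1}{|k|}\Bigr)^{2j}|k|^4e^{-\gamma|k|^2t}\frac{dk}{(2\pi)^d}.
\]
This proves all the statements but the last.

For the last one, let $q,q'$ be the solutions for $a,a'$. Integrating the time derivatives of $qq'$, $\dot qq'$, $q\dot q'$ and $\dot q\dot q'$ gives a linear system, whose solution is
\[
\int_0^\infty\varphi_t^a\varphi_t^{a'}dt=\Bigl(\gamma(a+a')+\frac{(a-a')^2}{2\gamma aa'}\Bigr)^{-1}.
\]
For $\psi_t=a\varphi_t^a$ it follows that
\[
\int_0^\infty\psi_t^2\,dt=\frac a{2\gamma},\qquad\int_0^\infty(\partial_a\psi_t)^2dt=\frac1{4\gamma a}+\frac1{4\gamma^3a^2}.
\]
With $n=s/\omega$, the integrand in \eqref{eq:planch} for $j=1$ is $(\partial_{k_1}\psi_t)^2+2|\partial_{k_1}n|^2\psi_t^2$. Its time integral, multiplied by $\gamma^2$, is
\[
\gamma\bigl((\partial_{k_1}\omega)^2+\omega^2|\partial_{k_1}n|^2\bigr)+\frac{(\partial_{k_1}\omega)^2}{\gamma\omega^2}=\gamma\cos^2\frac{k_1}2+\frac{\sin^2k_1}{\gamma\omega^4}.
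\]
Integration over $k$ gives $\kappa$.
\end{proof}

\begin{lemma}\label{lem:walls}
For every $b\in\cB$, $t\geq0$ and $j=0,1$,
\begin{align}
\sum_{b'}g_t^0(b,b')^2(x_b-x_{b'})^{2j}&\leq C(1+t/N)^dM_j(t)+Ce^{-N/2},\label{eq:im1}\\
\int_t^\infty\sum_{b'}g_s^0(b,b')^2ds&\leq C(1+t/N)^d(1+t)^{-1-d/2}+Ce^{-N/2},\label{eq:im2}\\
\int_0^\infty\sum_{b'}g_t^0(b,b')^2(x_b-x_{b'})^2dt&\leq Ch(N).\label{eq:row}
\end{align}
Moreover,
\begin{gather}
\|g_t-g_t^0\|_{HS}^2\leq C\frac{\log^2(2+t)}{(1+t)^2}\Bigl(1+\frac N{\sqrt{1+t}}\Bigr)^{d-1},\label{eq:pert1}\\
N^{1-d}\int_0^\infty\sum_{b,b'}(g_t-g_t^0)(b,b')^2(u_b-u_{b'})^2dt=o\Bigl(\frac{h(N)}N\Bigr).\label{eq:pert2}
\end{gather}
\end{lemma}

\begin{proof}
For $\mu=\gamma$ the mean evolution is $\ddot q+\gamma\nabla^\top\nabla\dot q+\nabla^\top\nabla q=0$, with Dirichlet conditions on the walls. It is solved by the method of images. That is, $e^{tK^0}e_b$ is the signed sum of the images of $e^{tK^\infty}e_b$ under the group generated by the two wall reflections and the transverse periods.

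Cut $e^{tK^\infty}e_b$ at distance $vt+N$ from $b$. By Lemma \ref{lem:local}, the outer part has $\ell^1$ norm at most $Ce^{-N/2}$. In the inner part each site or bond has at most $C(1+t/N)^d$ images. By the Cauchy--Schwarz inequality, folding multiplies squared norms by at most this number. It also does not increase $|x_b-x_{b'}|$. This proves \eqref{eq:im1}.

The left side of \eqref{eq:im2} equals $|e^{tK^0}e_b|^2/2\gamma$. On $\Z^d$ we have $e^{tK^\infty}e_b\to0$, by Fourier transformation and dominated convergence, so that $|e^{tK^\infty}e_b|^2\leq C\int_t^\infty M_0(s)\,ds$. Folding now gives \eqref{eq:im2}. For \eqref{eq:row} we use \eqref{eq:im1} when $t\leq N$, and \eqref{eq:im2} with $|x_b-x_{b'}|\leq N$ when $t\geq N$.

Let $P_\partial$ be the coordinate projection onto $\cB_\partial$. Duhamel's formula gives
\[
g_t-g_t^0=(\gamma-\mu)\int_0^tg_{t-s}P_\partial g_s^0\,ds .
\]
At each transverse wave number $P_\partial$ has rank two. By Lemma \ref{lem:damp}, the Hilbert--Schmidt norm at wave number $k'$ is therefore at most $Ce^{-c|k'|^2t}\log(2+t)/(1+t)$. Summing the squares over $k'$ proves \eqref{eq:pert1}.

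In \eqref{eq:pert2}, the pairs with $|x_b-x_{b'}|>vt+\log^2N$ contribute $O(N^{-2})$, by Lemma \ref{lem:local}. The other pairs satisfy $|u_b-u_{b'}|\leq\min(1,C(1+t)N^{-1}\log^2N)$. By \eqref{eq:pert1}, they contribute $O(N^{-1}\log^6N)$ if $d=1$, and $O(N^{-3/2}\log^6N)$ if $d\geq2$. In both cases this is $o(h(N)/N)$.
\end{proof}

\end{document}
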